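\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\xp}{x_{I\!\!P}}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\zb}{\bar z}
\newcommand{\yb}{\bar y}
\newcommand{\kf}{{\bf k}}
\newcommand{\lf}{{\bf l}}
\newcommand{\re}{{\rm Re}\,}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf Diffractive Open Charm in DIS at Large $\beta$:\\[4pt]
Next-to-Leading Order and Resummation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent
We calculate the complete $O(\alpha_s)$ correction to the charm contribution to the diffractive structure function at leading power in $M^2/Q^2$, the region that contains the charm threshold. The dependence on $m_c/M$ and on the skewness is exact. Logarithms of $1-\beta$ are summed to all orders with next-to-leading accuracy. The cross section is expressed through generalized parton distributions and the vacuum spectral function of two light-ray charm currents. We obtain this function at two loops as a convergent double integral with elementary kernels, together with the corresponding charm quark spectrum.
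\end{quotation}

\noindent
{\bf 1.)}
The charm mass makes the diffractive process $\gamma^*p\to(c\bar c)\,p$ calculable without a cut on transverse momentum. Lotter \cite{lotter} computed its cross section from two-gluon exchange and expressed it through the square of the gluon density; see also \cite{early}. He singled out the charm threshold at large $\beta$ as an observable feature, and found that longitudinal photons become important there. His calculation is of lowest order in $\alpha_s$ and holds to leading logarithmic accuracy in $1/\xp$.

Later work has extended it in several directions. Real gluon emission from massive quarks was computed in restricted kinematics \cite{ccg}. Born amplitudes for quark pairs were derived with generalized parton distributions (GPDs) and their transverse momentum dependent extensions \cite{gpd}. Complete next-to-leading order (NLO) results exist for massless quarks in the high-energy approximation \cite{nlodip} and for quarkonium \cite{onium}.

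Closest to the present work is the study of $\beta\to1$ by Hebecker and Teubner \cite{ht}. They showed that this region measures the skewed gluon distribution, and they identified the unknown $K$ factor as an obstacle to the measurement. To our knowledge, neither a complete NLO result for diffractive open charm nor a resummation of its logarithms of $1-\beta$ has been published.

In this letter we give both, for $Q^2\gg M^2$ and arbitrary fixed $m_c/M$. We take from the literature the factorization theorem for hard electroproduction, its NLO kernels and the evolution of twist-two operators. We observe that the sum over diffractive states reduces the remaining problem to a vacuum correlator of two nonlocal currents, and we calculate its spectral function at $O(\alpha_s)$ with full mass dependence. Such correlators were known for massless quarks \cite{mv}, and the massive one-loop amplitude was known at threshold \cite{lcda}.

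\bigskip\noindent
{\bf 2.)}
We consider $\gamma^*(q)+p\to X(P)+p'$, where $X$ contains a $c\bar c$ pair. The variables are
\begin{equation}
s\equiv M^2=P^2,\qquad \beta=\frac{Q^2}{Q^2+M^2},\qquad
\xp=\frac{Q^2+M^2}{Q^2+W^2},\qquad \xi=\frac{\xp}{2-\xp}.
\end{equation}
We let $Q^2\to\infty$ at fixed $M$, $t$ and small $\xp$. As in \cite{lotter}, only the exchange of vacuum quantum numbers is kept. With $m$ the charm pole mass we put
\begin{equation}
r=\frac{m^2}{s},\qquad v=\sqrt{1-4r},\qquad z_\pm=\frac{1\pm v}{2},\qquad
a_s=\frac{\alpha_sC_F}{2\pi},
\end{equation}
and $\zb=1-z$ for any momentum fraction. Let $n$ be light-like with $n\cdot P=1$. For a function $f(z)$ we define the $\overline{\rm MS}$ operator
\begin{equation}
O_f=\int_0^1dz\,f(z)\int\frac{d\tau}{2\pi}\,e^{-i\tau(z-1/2)}\,
\bar c\big(\tfrac{\tau n}{2}\big)\,\sla n\,
\big[\tfrac{\tau n}{2},-\tfrac{\tau n}{2}\big]\,c\big(-\tfrac{\tau n}{2}\big),
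\end{equation}
where the bracket is a straight Wilson line. Its Born amplitude is $f(n\cdot p_1)\,\bar u(p_1)\sla n\,v(p_2)$.

The factorization theorem was proved for one meson in \cite{cfs} and extended to hadronic systems of fixed mass in \cite{freund}. It states that in our limit the amplitude for transverse photons is suppressed by a power of $Q$. The longitudinal amplitude is a convolution of GPDs, hard kernels that do not depend on $X$, and the matrix element of a light-ray operator between the vacuum and $X$. The mass $m$ is of the order of $M$, so it stays in this matrix element and drops out of the kernels, as for quarkonium at large $Q^2$ \cite{jy}. In the normalization of eqs.\ (2) and (10) of \cite{dk},
\begin{align}
{\cal M}_X&=\frac{2\pi\sqrt{4\pi\alpha_{\rm em}}\,e_c}{\xi QN_c}\,
\langle X|O_f|0\rangle,\label{amp}\\
f(z)&=\int_{-1}^1dx\,\Big\{T_g(z,x,\xi)F^g+T_b(z,x,\xi)F^S
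+\big[T_a(\zb,x,\xi)-T_a(z,-x,\xi)\big]F^{c(+)}\Big\}.\label{f}
\end{align}
Here $F^g$, $F^S$ and $F^{c(+)}$ are the gluon, singlet and $C$-even charm GPD matrix elements in the four-flavour scheme. The kernels are those of longitudinal vector meson production and are known through $O(\alpha_s^2)$ \cite{dvmp}. In particular,
\begin{equation}
T_g=-\frac{\alpha_s}{z\zb}\,\frac{\xi}{(\xi-x-i0)(\xi+x-i0)}\,\big[1+O(\alpha_s)\big].
\label{tg}
\end{equation}
We need only that $f(z)=f(\zb)$, that $f$ is smooth in $(0,1)$, and that it grows at most like $1/(z\zb)$ times logarithms at the end points. Light-quark operators produce charm at relative order $\alpha_s^2$ and can be omitted. There is no mixing with two-gluon operators, since $X$ has $C=-1$.

Because $f$ does not depend on $X$, the sum over final states involves only
\begin{equation}
R[f]=6\pi\sum_X(2\pi)^4\delta^4(P-p_X)\,\big|\langle X|O_f|0\rangle\big|^2 .
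\label{R}
\end{equation}
For $f=1$ the operator is the vector current, and $e_c^2R[1]$ is the charm part of the ratio $R$ in $e^+e^-$ annihilation. We insert (\ref{amp}) into
\[
\frac{d\sigma}{dM^2dt}=\frac{1}{16\pi(W^2+Q^2)^2}\sum_X(2\pi)^3\delta^4(P-p_X)\,|{\cal M}_X|^2
\]
and drop terms of order $\xp$ in the kinematic prefactor. This gives
\begin{equation}
\frac{d\sigma_L}{dM^2\,dt}=\frac{\alpha_{\rm em}e_c^2}{3N_c^2Q^6}\,R[f],
\qquad
\xp F_{2,c}^{D(4)}=\xp F_{L,c}^{D(4)}=\frac{e_c^2}{12\pi^2N_c^2Q^2}\,R[f],
\label{xs}
\end{equation}
up to powers of $M/Q$. An average over the initial and a sum over the final proton helicity are understood.

Our result for the spectral function is
\begin{align}
R[f]&=6N_c\int_{z_-}^{z_+}dz\,\Big\{z\zb\,|f(z)|^2+2a_sJ(z)\Big\}+O(\alpha_s^2),
\label{main}\\
J(z)&=z\zb\,\Sigma\,|f(z)|^2+\int_0^zdy\,\re\Big\{{\cal X}\,f^*(z)f(y)
+\frac{2\zb y}{\delta}\,{\cal L}\,f^*(z)\big[f(y)-f(z)\big]\Big\}.
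\label{J}
\end{align}
The kernels are
\begin{align}
\Sigma&=2\ln\frac{z}{z-y_0}+\frac12\ln\frac{m^2z}{\mu^2y_0}-\frac{z-y_0}{2z},
\label{Sig}\\
{\cal L}&=\ln\frac{\mu^2z^2}{m^2\delta^2}-\theta(y-y_0)\,\lambda,
\label{L}\\
{\cal X}&=\theta(y_0-y)\,\frac{G\,\ell(y)}{v\delta}
-(1-h)\ln\frac{\mu^2}{s|y\yb-r|}+(1-\delta){\cal L}-2\zb y,
\label{X}
\end{align}
where $\mu$ is the renormalization scale of $O_f$ and
\begin{gather}
\delta=z-y,\qquad h=z\yb+\zb y,\qquad G=z\zb+y\yb-2rh,\qquad
y_0=\frac{r\zb}{\zb-r},\nonumber\\
\ell(y)=\ln\left|\frac{z_-(z_+-y)}{z_+(z_--y)}\right|,\qquad
\lambda=\ln\frac{y\,(z-y_0)}{y_0\,(z-y)} .
\label{defs}
\end{gather}

These integrals converge absolutely. The term $G\ell/\delta$ is restricted to $y<y_0<z$, and $z-y_0=(z\zb-r)/(\zb-r)$ vanishes only at $z=z_\pm$. There $J$ grows at most like a squared logarithm. At $y\to0$ the logarithms in (\ref{X}) cancel, so ${\cal X}=O(y)$, which compensates the growth of $f$.

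We now derive (\ref{main}) in Feynman gauge with $d=4-2\epsilon$. The Born term follows from $\sum|\bar u\sla n v|^2=8z\zb$ and the two-body phase space $dz/8\pi$, with $z_-<z<z_+$. At $O(\alpha_s)$, eq.\ (\ref{R}) is the sum of the cuts of three kinds of two-loop graphs:
\begin{itemize}
\item gluon exchange between quark and antiquark;
\item gluon exchange between a Wilson line and a quark or antiquark;
\item quark or antiquark self energies.
\end{itemize}
Graphs with both ends of the gluon on Wilson lines vanish because $n^2=0$.

In the first two kinds we impose $|z-y|>\delta_{\min}$ on the light-cone fraction of the gluon, which makes every cut infrared finite. No contact term is lost in this way. For $s$ off the cut, the Feynman parameter integrals of these massive graphs converge absolutely in the infrared. The fractions $z$ and $y$ are functions of the parameters, and $z=y$ is a set of measure zero. The limit $\delta_{\min}\to0$ can therefore be taken in the correlator, and hence in its discontinuity.

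All cuts of the exchange graph share one trace. Let the quark have momenta $k$ and $l$ at the two operators, with $n\cdot k=z$ and $n\cdot l=y$. Put $\bar k=P-k$ and $\bar l=P-l$, and write the denominators as
\[
A=k^2-m^2,\quad \bar A=\bar k^2-m^2,\quad B=l^2-m^2,\quad \bar B=\bar l^2-m^2,\quad K=(k-l)^2 .
\]
The trace is
\begin{equation}
T={\rm Tr}\big[(\sla k+m)\gamma^\mu(\sla l+m)\sla n(\sla{\bar l}-m)\gamma_\mu(\sla{\bar k}-m)\sla n\big].
\end{equation}
In terms of antisymmetrized products of $\gamma$ matrices,
\[
(\sla l+m)\sla n(\sla{\bar l}-m)=m(\yb-y)+\sla V_l+m\,n\wedge P+l\wedge n\wedge P,
\qquad V_l=y\bar l+\yb l-(l\cdot\bar l+m^2)n .
\]
A product of rank $j$ obeys $\gamma^\mu\Gamma_j\gamma_\mu=(-1)^j(d-2j)\Gamma_j$. Denoting Euclidean components transverse to $n$ and $P$ by boldface, we find
\begin{align*}
T/4&=m^2\big[d(1-2h)-d+4\big]-(d-2)\,V_k\cdot V_l-(d-6)\,\kf\cdot\lf,\\
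V_k\cdot V_l&=2y\yb(\zb A+z\bar A)+2z\zb(\yb B+y\bar B)-4s\,z\zb y\yb-(1-2h)\,\kf\cdot\lf,\\
2\,\kf\cdot\lf&=K+sh-2m^2-\yb A-y\bar A-\zb B-z\bar B .
\end{align*}
The trace is thus linear in the denominators:
\begin{align}
T/8={}&sG+(1-h)K-(1-\delta)(\yb A+z\bar B)-(1+\delta)(y\bar A+\zb B)\nonumber\\
&+\epsilon\big[hK+s\delta^2+\delta(\zb B-z\bar B-\yb A+y\bar A)\big].
\label{trace}
\end{align}

For the two-particle cut we set $A=\bar A=0$. Charge conjugation maps $y>z$ to $y<z$, so we take $y<z$ and include a factor 2. Let $\int_l$ stand for $-i(4\pi)^2\mu^{2\epsilon}\int d^dl\,(2\pi)^{-d}\,\delta(y-n\cdot l)$, with the usual $\overline{\rm MS}$ factor. The spin-summed interference of the vertex graph with the Born amplitude is
\[
-\frac{a_s}{2}\,f^*(z)\int dy\,f(y)\int_l\frac{T}{KB\bar B}.
\]
The bubble integrals need one Feynman parameter, which is fixed by $y$:
\begin{equation}
\int_l\frac1{B\bar B}=\frac1\epsilon+\ln\frac{\mu^2}{s(r-y\yb)-i0},\qquad
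\int_l\frac1{KB}=\frac1z\Big[\frac1\epsilon+\ln\frac{\mu^2z^2}{m^2\delta^2}\Big],\qquad
\int_l\frac1{K\bar B}=0 .
\label{bub}
\end{equation}
In the triangle let $b_1$ and $b_2$ be the parameters of $B$ and $\bar B$. The $\delta$ function fixes $b_1=(\delta+b_2\zb)/z$, with $0<b_2<y$. The combined denominator factorizes as $s\,u_+u_-$, where $u_\pm=b_1z_\pm-b_2z_\mp$. The derivatives with respect to $b_2$ satisfy $u_+'u_--u_-'u_+=v\delta/z$. Therefore
\begin{equation}
\int_l\frac1{KB\bar B}=-\frac1z\int_0^y\frac{db_2}{s\,u_+u_--i0}
=-\frac{\ell(y)+i\pi\theta(y-z_-)}{sv\delta}.
\label{tri}
\end{equation}
The imaginary part of $-\int_lT/(8KB\bar B)$, including the region $y>z$, is
\begin{equation}
\pi\Big[\frac{G}{v|\delta|}-(1-h)\Big],\qquad z_-<y,z<z_+ .
\label{im}
\end{equation}
It is symmetric in $z$ and $y$ and multiplies the antisymmetric function ${\rm Im}\,f^*(z)f(y)$, so it drops out. The real part has the ultraviolet pole $2\zb y/\epsilon$. After its subtraction, the contribution to ${\cal X}$ is
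\begin{equation}
\frac{G\ell(y)}{v\delta}-(1-h)\ln\frac{\mu^2}{s|y\yb-r|}
+(1-\delta)\ln\frac{\mu^2z^2}{m^2\delta^2}-2\zb y .
\label{virt}
\end{equation}
The last term comes from the $O(\epsilon)$ part of (\ref{trace}).

A gluon emitted by the Wilson line and absorbed by the quark changes the Born factor $f(z)$ by
\begin{equation}
a_s\int_0^zdy\;y\,\frac{f(y)-f(z)}{\delta}\int_l\frac1{KB}.
\label{wil}
\end{equation}
With (\ref{bub}) this gives the last term of (\ref{J}), with ${\cal L}$ replaced by the first term of (\ref{L}).

For the three-particle cut, the quark, antiquark and gluon carry the fractions $y$, $\zb$ and $\delta>0$, and $\bar A=B=K=0$. Apart from coupling and colour, the amplitude is $f(z)M_1-f(y)M_2-[f(z)-f(y)]M_3$, where
\[
M_1^\mu=\frac{\bar u\gamma^\mu(\sla k+m)\sla nv}{A},\qquad
M_2^\mu=\frac{\bar u\sla n(\sla{\bar l}-m)\gamma^\mu v}{\bar B},\qquad
M_3^\mu=\frac{n^\mu}{\delta}\,\bar u\sla nv .
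\]
It vanishes on contraction with the gluon momentum. The spin sums are
\begin{equation}
M_1\!\cdot\!M_1^*=16\zb\,\frac{2zm^2-\delta A}{A^2},\qquad
M_1\!\cdot\!M_3^*=\frac{16z\zb y}{\delta A},\qquad
M_1\!\cdot\!M_2^*=\frac{T}{A\bar B},\qquad M_3\!\cdot\!M_3^*=0 .
\label{sums}
\end{equation}
The others follow from $(z,y,A)\leftrightarrow(\yb,\zb,\bar B)$.

We divide each transverse momentum by the square root of its light-cone fraction. The two independent momenta then form a vector in $\mathbb C^2$ of squared length $E=s-m^2/y-m^2/\zb$. The condition $E>0$ means $y>y_0$. The phase space is $dz\,dy\,E/(128\pi^3)$ times the average $\langle\,\rangle$ over the direction of this vector.

The invariants $A$ and $\bar B$ are linear in the squared projections of the vector on two axes, whose angle has squared cosine $y\zb/(z\yb)$. They are therefore linear functions on the two-sphere of complex directions. Each is uniformly distributed, between the limits
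\[
A_-=\frac{m^2\delta}{y},\quad A_+=A_-+zE=\frac{m^2(z-y_0)}{y_0},\qquad
\bar B_-=\frac{m^2\delta}{\zb},\quad \bar B_+=\bar B_-+\yb E .
\]
This gives
\begin{equation}
E\Big\langle\frac1A\Big\rangle=\frac\lambda z,\qquad
E\Big\langle\frac{m^2}{A^2}\Big\rangle=\frac{y-y_0}{\delta\,(z-y_0)} .
\label{av1}
\end{equation}
One Feynman parameter yields $\langle1/A\bar B\rangle=\ln(Y_+/Y_-)/(Y_+-Y_-)$, where
\[
Y_++Y_-=A_+\bar B_-+A_-\bar B_++\delta E^2,\qquad Y_+Y_-=A_+A_-\bar B_+\bar B_- .
\]
The solution is $Y_\pm=s^2\delta\,(z_\pm-r/y)(z_\pm-r/\zb)$. Hence $Y_+-Y_-=sv\delta E$, and
\begin{equation}
E\Big\langle\frac1{A\bar B}\Big\rangle=-\frac{\ell(y)+\ell(\zb)}{sv\delta}.
\label{av2}
\end{equation}
Using the symmetry $(z,y)\to(\yb,\zb)$, real emission adds $\int_{y_0}^zdy\,\Phi$ to $J$, with
\begin{align}
\Phi={}&|f(z)|^2\Big[\frac{\zb\delta}{z}\,\lambda-\frac{2z\zb\,(y-y_0)}{\delta\,(z-y_0)}\Big]
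-\re f^*(z)f(y)\Big[\frac{G\ell(y)}{v\delta}+(1-\delta)\lambda\Big]\nonumber\\
&-\re f^*(z)\big[f(y)-f(z)\big]\,\frac{2\zb y}{\delta}\,\lambda .
\label{Phi}
\end{align}
For $y>y_0$ the singular terms $G\ell/v\delta$ in (\ref{virt}) and (\ref{Phi}) cancel point by point. We can now send $\delta_{\min}\to0$. The last two terms of (\ref{Phi}) complete the kernels (\ref{L}) and (\ref{X}).

The first term of (\ref{Phi}) belongs to the self-energy graph, which we treat as a whole. Between two factors $\sla n$ only the vector part of the quark propagator survives. Its spectral representation turns the graph into a superposition of Born graphs with squared quark mass $m^2+A$. The Born trace $8z\zb$ does not depend on this mass, and phase space requires $A<A_+$. The Born term is therefore multiplied by $N(A_+)$, where $N(A)$ is the spectral weight up to $A$, including the pole.

Integrating the first expression in (\ref{sums}) over $0<\delta/z<A/(A+m^2)$ at fixed $A$ gives
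\[
\frac{dN}{dA}=a_s\Big[\frac{A}{2(A+m^2)^2}-\frac{2m^2}{A(A+m^2)}\Big].
\]
To fix the integration constant, we write $N(A)$ as the integral of the propagator around the circle $|k^2|=A+m^2$. For large $A$ the massless $\overline{\rm MS}$ propagator applies, which carries the factor $1-\frac{a_s}{2}[\ln(-\mu^2/k^2)+1]$. Thus $N\to1+\frac{a_s}{2}[\ln(A/\mu^2)-1]$, and
\begin{equation}
N(A)=1+a_s\Big[2\ln\frac{A+m^2}{A}+\frac12\ln\frac{A+m^2}{\mu^2}-\frac{A}{2(A+m^2)}\Big].
\end{equation}
At $A=A_+$ this equals $1+a_s\Sigma$. The antiquark line contributes equally. This completes the derivation of (\ref{main}).

The same ingredients give the charm quark spectrum. We weight each event with a smooth function $w$ of the light-cone fraction of the charm quark. By charge conjugation we may take $w(z)=w(\zb)$. Real emission then carries the weight $[w(y)+w(z)]/2$, which differs from $w(z)$ by a term that vanishes at $\delta=0$. Hence
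\begin{equation}
R_w[f]=6N_c\int_{z_-}^{z_+}dz\,\Big\{w(z)\big[z\zb|f|^2+2a_sJ\big]
+a_s\int_{y_0}^zdy\,\big[w(y)-w(z)\big]\Phi\Big\}.
\label{spec}
\end{equation}
At Born level $\kf^2=z\zb M^2-m^2$, so (\ref{spec}) is the NLO counterpart of the $\kf^2$ spectrum of \cite{lotter}.

It remains to sum the logarithms. From (\ref{Sig})--(\ref{X}), the derivatives of $\Sigma$, ${\cal L}$ and ${\cal X}$ with respect to $\ln\mu^2$ are $-1/2$, $1$ and $2\zb y$. Inserting them in (\ref{main}) and dropping a term odd under $z\to\zb$, we obtain
\begin{gather}
\frac{\partial R[f]}{\partial\ln\mu^2}=12N_c\,a_s\int_{z_-}^{z_+}dz\,z\zb\,\re f^*\,{\cal V}f,
\label{rg}\\
({\cal V}f)(z)=\int_0^zdy\,\frac yz\Big(1+\frac1{z-y}\Big)[f(y)-f(z)]
+\int_z^1dy\,\frac\yb\zb\Big(1+\frac1{y-z}\Big)[f(y)-f(z)].\nonumber
\end{gather}
This is the ERBL kernel \cite{erbl}. The function (\ref{f}) obeys $df/d\ln\mu^2=-a_s{\cal V}f+O(\alpha_s^2)$, so the scale dependence cancels in (\ref{xs}).

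The kernels in (\ref{f}) contain no logarithms of $Q/\mu$ at $\mu=Q$, and (\ref{main}) contains no logarithms of $M/\mu$ at $\mu=M$. We therefore compute $f$ with all scales equal to $Q$, expand it as $\sum_jf_j\,C_j^{3/2}(2z-1)$ with $j$ even, and evaluate (\ref{main}) at $\mu\sim M$ with
\begin{equation}
f(z;\mu)=\sum_{j}\sum_{i\le j}f_j\,U_{ji}(Q,\mu)\,C_i^{3/2}(2z-1).
\label{resum}
\end{equation}
Here $U_{ji}(Q,\mu)$ expresses the $j$-th Gegenbauer operator at the scale $Q$ through those at the scale $\mu$. At leading logarithmic order,
\[
U_{ji}=\delta_{ji}\,\eta^{\gamma_j/\beta_0},\qquad
\eta=\frac{\alpha_s(Q)}{\alpha_s(\mu)},\qquad
\gamma_j=C_F\Big[4\sum_{i=1}^{j+1}\frac1i-3-\frac2{(j+1)(j+2)}\Big],
\]
with $\beta_0=11-2n_f/3$. The two-loop matrix is given in \cite{nloerbl}. With it, eqs.\ (\ref{xs}), (\ref{main}) and (\ref{resum}) contain all terms of relative order $\alpha_s^k\ln^k(1-\beta)$ and $\alpha_s^{k+1}\ln^k(1-\beta)$.

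\bigskip\noindent
{\bf 3.)}
We evaluate these formulae analytically in several limits. The first ones are tests against known results that were not used in the derivation.

Keeping only the imaginary part of (\ref{tg}) and neglecting skewness gives $f=-i\pi\alpha_s\,\xp g(\xp)/(z\zb)$ at $t=0$, where $g$ is the gluon density. The Born term of (\ref{xs}) then becomes
\begin{equation}
\frac{d\sigma_L}{dM^2dt}\Big|_{t=0}
=\frac{4\pi^2\alpha_{\rm em}e_c^2\,\alpha_s^2\,[\xp g(\xp)]^2}{3Q^6}\,\ln\frac{1+v}{1-v}.
\label{born}
\end{equation}
This is the $\beta\to1$ limit of the double logarithmic result of \cite{lotter}, integrated over $\kf^2$ at a fixed scale. It also agrees with eq.\ (1) of \cite{ht}.

The mass dependence of the trace can be tested at any $v$. In (\ref{im}), the term in which $G$ is replaced by its value at $y=z$ is the infrared divergent Coulomb phase. The rest integrates over $y$ to
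\[
-3\pi v\,z\zb+\frac{\pi(1-v^2)}{4v}\,(2z-1)^2 .
\]
For the local current, $a_s$ times the full integral must equal $2z\zb\,{\rm Im}(F_1+F_2)+\frac12(2z-1)^2\,{\rm Im}F_2$, where $F_1$ and $F_2$ are the Dirac and Pauli form factors. We recover the known value ${\rm Im}F_2=\alpha_sC_F(1-v^2)/4v$.

For $m\to0$ and $\mu=M$ the kernels reduce to
\[
\Sigma=\tfrac12(\ln z-1),\qquad
{\cal X}=(1-h)\ln(y\yb)+(1-\delta)\ln\frac{z}{y\delta}-2\zb y .
\]
All mass logarithms have cancelled. For $f=1$ the four terms give
\[
\int_0^1dz\,J=-\frac{11}{72}-\frac12+\frac{31}{36}-\frac1{12}=\frac18 .
\]
Thus $R[1]=N_c(1+3C_F\alpha_s/4\pi)$, the standard result.

Next we take the threshold limit $v\to0$, first for $f=1$. We put $z=(1+vc)/2$ and $y=(1+v\omega)/2$, and average $J$ over $-1<c<1$. Then
\[
\delta_0\equiv z-y_0\simeq v^2(1-c^2)(1+2vc),\qquad
\ell\simeq\ell_0(\omega)-2v,\qquad \ell_0=\ln\Big|\frac{1-\omega}{1+\omega}\Big| .
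\]
The contributions that survive in the limit are the following.
\begin{itemize}
\item The self energy gives $-\frac12\ln2\delta_0-\frac18\ln(\mu^2/m^2)$.
\item The last three terms of ${\cal X}$ give $\frac14+\frac18\ln(\mu^2/m^2)$.
\item The term $-2v$ in $\ell$ gives $\frac12\ln2\delta_0+\frac14$.
\item The term $\ell_0$, multiplied by $G-\frac14$, gives $-\frac12$.
\item The term $\ell_0$, multiplied by $\frac14$, gives $\frac14(\pi^2/2v-2+2-4)$.
\end{itemize}
In the last item we symmetrized in $c$ and used ${\rm PV}\!\int d\omega\,\ell_0(\omega)/(c-\omega)=\pi^2$. The three constants come from the limit $y=0$, the part of $\ln\delta_0$ that is odd in $c$, and the excluded interval $y_0<y<z$. The sum of all items is $\pi^2/8v-1$, so
\begin{equation}
R[1]\to\frac32N_c\,v\Big[1+C_F\alpha_s\Big(\frac{\pi}{2v}-\frac4\pi\Big)\Big].
\label{thr}
\end{equation}
Both the Coulomb term and the constant agree with the classic result \cite{ks}.

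For general $f$, the difference $f(y)-f(\frac12)$ is of second order at $y=\frac12$. In the terms that contain it we may set $v=0$, where $G\ell/v\delta\to2y^2\yb/\delta^2$ with $\delta=\frac12-y$. We find
\begin{gather}
\frac{R[f]}{R[1]}\to|f(\tfrac12)|^2
+8a_s\,\re f^*(\tfrac12)\int_0^{1/2}dy\,\big[f(y)-f(\tfrac12)\big]\varphi(y),
\label{ratio}\\
\varphi(y)=y\Big(1+\frac1\delta\Big)\Big(\ln\frac{\mu^2}{4m^2\delta^2}-1\Big)-2y+\frac{y\yb}{\delta^2}.
\nonumber
\end{gather}
The function $\varphi$ reproduces the one-loop distribution amplitude of a longitudinally polarized ${}^3S_1$ quarkonium \cite{lcda}. For the Born shape $f=1/(z\zb)$ the integral is elementary:
\begin{equation}
\frac{R[f]}{R[1]}\to16\Big\{1+a_s\Big[(3-2\ln2)\ln\frac{\mu^2}{m^2}+8-2\ln2-\frac{\pi^2}3\Big]\Big\}.
\end{equation}

These results change the picture of the threshold in two ways. First, the Born cross section (\ref{born}) vanishes linearly in $v$, whereas by (\ref{thr}) the NLO cross section starts with a finite step. The Coulomb singularity is absent from the ratio (\ref{ratio}). This is expected to all orders, because at leading order in $v$ the operators $O_f$ and $O_1$ match onto the same nonrelativistic current \cite{bbl}. When $v\lesssim\alpha_s$, one should therefore multiply the ratio by the Coulomb-resummed or the measured $R[1]$.

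Second, the resummation changes the shape of the mass spectrum. At leading logarithmic order it replaces the gluon kernel according to
\begin{equation}
\frac1{z\zb}\;\longrightarrow\;\sum_{j\ \rm even}\frac{4(2j+3)}{(j+1)(j+2)}\,
\eta^{\gamma_j/\beta_0}\,C_j^{3/2}(2z-1).
\end{equation}
This function evolves from $1/(z\zb)$ at $\eta=1$ to the constant 6 at $\eta=0$. Relative to (\ref{born}) with the same $\alpha_s\,\xp g(\xp)$, the cross section is then multiplied by a factor that tends to
\begin{equation}
K_\infty(v)=\frac{3v(3-v^2)}{2\ln[(1+v)/(1-v)]}.
\end{equation}
This factor is $9/4$ at threshold and falls below one for $v$ near 1. The threshold thus becomes sharper as $Q^2$ grows, although the limit is approached only logarithmically. In the limit the mass spectrum is proportional to that of $e^+e^-$ annihilation into charm. A link of this kind is familiar for vector mesons and for diffraction on a black target \cite{ee}. Eqs.\ (\ref{main}) and (\ref{resum}) give the departure from it at finite $Q^2$.

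\bigskip\noindent
{\bf 4.)}
We have raised the calculation of diffractive open charm at large $\beta$ from Born level to next-to-leading order, with next-to-leading logarithms of $1-\beta$ summed. The cross section is given by eqs.\ (\ref{xs})--(\ref{defs}) and (\ref{resum}), and the charm quark spectrum by (\ref{spec}). The quark mass, the skewness and the real part of the amplitude are kept exactly. For charm this provides the $K$ factor asked for in \cite{ht}.

The result holds at leading power in $M^2/Q^2$ and relies on the factorization theorem of \cite{cfs,freund}. It does not improve the transverse cross section, which is power suppressed here but dominates at smaller $\beta$. The kernels in (\ref{f}) contain logarithms of $1/\xp$ that are known to be large \cite{dk}, and we have not summed them. A comparison with data will require their treatment and a numerical convolution with GPDs.

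\end{document}
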